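\documentclass[11pt, journal, onecolumn, a4paper]{IEEEtran}
\usepackage{cite}
\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}
\title{The Size of Optimal Feedback Codes for the Z-channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study error-free transmission over the Z-channel with noiseless feedback when an adversary may corrupt up to $t=\tau n$ of the $n$ transmitted symbols. Deppe, Lebedev, Maringer and Polyanskii gave a lower bound on the optimal asymptotic rate and conjectured that it is tight. We determine the maximum number of messages itself up to a constant factor. Uniformly for $\tau$ bounded away from $1$, it is of order $2^{n+t}\binom{n+t}{t}^{-1}(t+1)^{\sqrt\tau/(1-\sqrt\tau)}$, and this expression is asymptotically exact whenever $t=o(n)$. In particular, the conjecture is true, and the logarithm of the optimal code size has the second-order term $\frac{1+\sqrt\tau}{2(1-\sqrt\tau)}\log n$.
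\end{abstract}

\section{Introduction}
The Z-channel is the simplest model of one-sided noise: a transmitted $0$ always arrives intact, while a transmitted $1$ may arrive as $0$. We consider its combinatorial version with feedback. The channel is used $n$ times, an adversary causes at most $t$ errors, and the sender sees each received symbol before choosing the next input. Let $M(n,t)$ be the largest number of messages that can be transmitted without error, and let $R(\tau)$ be the corresponding asymptotic rate for the error fraction $\tau=t/n$.

In search theory the same problem is known as the half-lie game, which goes back to Rivest et al.~\cite{rivest}. Here $M(n,t)$ is the size of the largest set in which an unknown element can be found with $n$ yes-no questions, if up to $t$ of the answers ``no'' may be false. For fixed $t$ and $n\to\infty$,
\begin{equation}\label{eq:fixed}
M(n,t)=(1+o(1))\,2^{n+t}\,t!\,n^{-t}.
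\end{equation}
This is due to Cicalese and Mundici~\cite{cm} for $t=1$ and to Dumitriu and Spencer~\cite{ds} in general. The error term was refined by Spencer and Yan~\cite{sy}.

Less is known when $t$ is proportional to $n$. Positive rates for $\tau<1/2$ were obtained in~\cite{dyachkov,dlm}, and codes that use the feedback only once were studied in~\cite{llp}. The work closest to ours is that of Deppe, Lebedev, Maringer and Polyanskii~\cite{dlmp}. Their main theorem states that
\begin{equation}\label{eq:dlmp}
R(\tau)\ge \underline R(\tau):=(1+\tau)-(1+\tau)\log(1+\tau)+\tau\log\tau,\qquad 0\le\tau\le1,
\end{equation}
where $\log$ is the binary logarithm. They also proved an upper bound, which does not match~\eqref{eq:dlmp}, and conjectured that $R=\underline R$.

\subsection{Our contribution}
We find the order of magnitude of $M(n,t)$. Put
\begin{equation}\label{eq:Mhat}
\widehat M(n,t):=\frac{2^{n+t}}{\binom{n+t}{t}}\,(t+1)^{\frac{\sqrt\tau}{1-\sqrt\tau}},\qquad \tau=\frac tn .
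\end{equation}
Theorems~\ref{th:lower} and~\ref{th:upper} show that, for every $\tau_0<1$,
\[
M(n,t)=\Theta\big(\widehat M(n,t)\big)\quad\text{uniformly for }0\le t\le\tau_0n,
\]
and that $M(n,t)=(1+o(1))\widehat M(n,t)$ whenever $t=o(n)$. The second statement extends~\eqref{eq:fixed} from a fixed to any sublinear number of errors. The first gives, for each $0<\tau<1$,
\begin{equation}\label{eq:second}
\log M(n,\lceil\tau n\rceil)=n\underline R(\tau)+\frac{1+\sqrt\tau}{2(1-\sqrt\tau)}\log n+O(1).
\end{equation}
Thus the $o(n)$ term implicit in~\eqref{eq:dlmp} is determined up to a bounded number of bits, and the conjecture of~\cite{dlmp} holds.

The last factor in~\eqref{eq:Mhat} has the following origin. Since $\underline R$ is convex, the sender profits when the number of errors in a subblock is spread out. Our encoder uses the feedback to increase the variance of this number by the factor $(1+\sqrt\tau)^2$, compared with an encoder for which the channel noise and the output weight are uncorrelated, and it does so without changing the distribution of the output. The upper bound shows that nothing more can be gained.

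Several ingredients come from earlier work. State vectors and weight functions go back to Berlekamp~\cite{berlekamp}, and Cooper and Ellis~\cite{ce} compared a liar game with a version in which the elements are divisible. Feedback was used to control a variance in the timid/bold scheme of Wagner, Shende and Altu\u g~\cite{wsa}. Keeping a private variable independent of the past outputs is the principle of posterior matching~\cite{sf}. Our rounding procedure uses special cases of the Partitioning and Weight Algorithms of~\cite{dlmp}, and for bounded $t$ we use the packing argument of~\cite{ds,sy}.

\subsection{Outline}
Section~\ref{s:pre} contains the definitions and an expansion that is needed for both bounds. The encoding strategy and the lower bound are presented in Section~\ref{s:lower}, and the matching upper bound in Section~\ref{s:upper}. Section~\ref{s:concl} lists the questions that remain open.

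\section{Preliminaries}\label{s:pre}
An encoding strategy of length $n$ for a message set $\M$ consists of functions $c_i:\M\times\{0,1\}^{i-1}\to\{0,1\}$, $1\le i\le n$. The $i$th input for the message $m$ is $c_i(m,y^{i-1})$, where $y^{i-1}=(y_1,\dots,y_{i-1})$ is the output so far. We allow each message to have its own error \emph{budget}. A message with initial budget $j$ is \emph{eligible} after $y^i$ if $y_k\le c_k(m,y^{k-1})$ for all $k\le i$ and at most $j$ of these inequalities are strict. Each strict inequality lowers its budget by one. The Hamming weight of $y$ is denoted by $w_H(y)$.

\begin{definition}
A strategy is \emph{successful} if at most one message is eligible after each $y^n\in\{0,1\}^n$. The largest number of messages, all with budget $t$, that admit a successful strategy of length $n$ is $M(n,t)$. Further, $R(\tau):=\limsup_{n\to\infty}n^{-1}\log M(n,\lceil\tau n\rceil)$.
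\end{definition}

\begin{definition}
A \emph{state} is a finitely supported vector $x=(x_0,x_1,\dots)$, where $x_j$ is the number of eligible messages with budget $j$. It is \emph{$n$-winning} if these messages admit a successful strategy of length $n$.
\end{definition}

Let $x^y$ be the state after the output $y$. If $v_j$ of the eligible messages with budget $j$ send a $1$ next, then
\begin{equation}\label{eq:move}
x^{y1}_j=v_j,\qquad x^{y0}_j=x^y_j-v_j+v_{j+1}.
\end{equation}
An $n$-winning state satisfies $x_j\le M(n,j)$. Under a successful strategy, $x^y$ is $(n-i)$-winning for every $y\in\{0,1\}^i$.

With a pair of real numbers $0\le t<n$ we associate the parameters
\[
\tau=\frac tn,\quad p=\frac{1+\tau}2,\quad \alpha=\frac{1-\tau}2,\quad q=\frac{2\tau}{1+\tau},\quad \beta=\sqrt\tau,\quad \kappa=\frac{\beta}{1-\beta},\quad \gamma=\kappa+\frac12=\frac{1+\beta}{2(1-\beta)} .
\]
Note that $pq=\tau$, $p(1-q)=\alpha=1-p$ and $2-q=1/p$. For real $r\ge0$ let
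\[
W(r,k):=\frac{\Gamma(r+k+1)}{\Gamma(r+1)\Gamma(k+1)}\quad\text{if }k>-1,\qquad W(r,k):=0\quad\text{if }k\le-1 .
\]
For $r,k\ge0$ write $\ln W=H+S$, where $H(r,k):=(r+k)\ln(r+k)-r\ln r-k\ln k$. Subscripts on $H$, $S$ and $F$ below denote partial derivatives. Stirling's series and its derivatives give, for $r,k\ge1$ and $i+j\le2$,
\begin{equation}\label{eq:stirling}
r^ik^j\,\partial_r^i\partial_k^j\Big(S(r,k)-\frac12\ln\frac{r+k}{2\pi rk}\Big)=O\Big(\frac1{\min(r,k)}\Big).
\end{equation}
We shall use the functions
\begin{align*}
F(n,t)&:=(n+t)\ln2-H(n,t)=t\ln q-n\ln p=n\underline R(\tau)\ln 2,\\
V_0(n,t)&:=\ln\big(2^{n+t}/W(n,t)\big)=F(n,t)-S(n,t),\\
V(n,t)&:=V_0(n,t)+\kappa\ln(1+t).
\end{align*}
For integer arguments $V=\ln\widehat M$. The function $F$ is homogeneous of degree one, with $F_n=-\ln p$, $F_t=\ln q$ and $F_{tt}=1/((1+\tau)t)$.

Both bounds are proved by induction on $n$, and the induction needs a margin. Fix $\tau_0\in[1/2,1)$ and $\epsilon\in(0,1)$, and let $\tau_0<\tau_1<\tau_2<1$ be equally spaced. For $\Lambda\ge0$ put
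\[
B(n,t):=n^{0.8}(\tau-\tau_0)_+^2,\qquad \Pi(n,t):=2\epsilon-\epsilon(1+t)^{-0.001}+\ln(1+\Lambda\tau)+B(n,t),\qquad V_\pm:=V\pm\Pi ,
\]
where $u_+=\max(u,0)$. The function $\Pi$ is at least $\epsilon$ and is nondecreasing in $t$. Its second term absorbs the errors of the inductive step, its third term covers small $n$, and $B$ keeps the induction away from $\tau=1$.

Throughout, implied constants depend only on $\tau_0$. We let $t_0$ be sufficiently large in terms of $\tau_0$ and $\epsilon$. It is important that $t_0$ does not depend on $\Lambda$, which is chosen last. A pair $(n,t)$ is \emph{interior} if $t_0<t\le\tau_1n$. For such a pair, one step of the induction consumes a subblock of length $L$, and we write
\begin{equation}\label{eq:block}
L:=\lceil t^{0.02}/\tau\rceil,\qquad \ell:=\tau L=t^{0.02}+O(1),\qquad \lambda:=\frac Ln=\frac\ell t,\qquad n':=n-L,
\end{equation}
\[
D:=\lambda\big(0.001\,\epsilon\,t^{-0.001}+0.8\,B(n,t)\big),\qquad \xi:=\frac{\ell^4}t+\ell^2t^{-0.2}(\tau-\tau_0)_+ .
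\]

\begin{lemma}\label{lem:expand}
For an interior pair $(n,t)$ there are numbers $g_\pm=O\big(t^{-1}\ln t+t^{-0.2}(\tau-\tau_0)_+\big)$ such that, for $t'=t-\ell+z$ with $|z|\le\ell^2$,
\begin{equation}\label{eq:expand}
V_\pm(n',t')-V_\pm(n,t)-(t'-t)\ln q-L\ln p=\frac{z^2}{2(1+\tau)t}-\gamma\lambda+g_\pm z\mp D+O(\lambda t^{-0.1}).
\end{equation}
Each term on the right is $O(\xi)$. Moreover, as $t\to\infty$, uniformly in $n$ and $\Lambda$, we have $\xi\to0$ and
\begin{equation}\label{eq:small}
\xi^2+\lambda t^{-0.002}=o(D).
\end{equation}
\end{lemma}
\begin{proof}
We have $(n',t')=(1-\lambda)(n,t)+(0,z)$. Homogeneity and Taylor's formula in the second variable give
\[
F(n',t')=t'\ln q-n'\ln p+\frac{z^2}{2(1+\tau)t}+O(\ell^6/t^2).
\]
Let $u=V_\pm-F=-S+\kappa\ln(1+t)\pm\Pi$ and $g_\pm=\partial_tu(n,t)$. The operator $n\partial_n+t\partial_t$ annihilates functions of $\tau$, so~\eqref{eq:stirling} yields
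\[
\lambda(n\partial_n+t\partial_t)u=\gamma\lambda\pm D+O(\lambda/t).
\]
For $1\le i+j\le2$ we have $n^it^j\partial_n^i\partial_t^j\ln(1+\Lambda\tau)=O(1)$ uniformly in $\Lambda$. Also, $B$ is continuously differentiable and vanishes unless $n\le2t$. The bound on $g_\pm$ follows, and $n^it^j\partial_n^i\partial_t^ju=O(t^{0.8})$ for $i+j=2$ on either side of the line $\tau=\tau_0$. Both variables change by a relative amount $O(\ell^2/t)$. Hence the linear approximation of $u$ has error $O(\ell^4t^{-1.2})=O(\lambda t^{-0.14})$, which proves~\eqref{eq:expand}.

The bound $O(\xi)$ on the individual terms is immediate from the definitions. Finally, $\xi^2=O(\lambda\ell^7/t+\lambda B\ell^3t^{-0.2})$, which gives~\eqref{eq:small}.
\end{proof}

\section{Lower Bound on $M(n,t)$}\label{s:lower}
This section is devoted to the following sharpening of~\eqref{eq:dlmp}.

\begin{theorem}\label{th:lower}
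For any $\tau_0<1$ and $\epsilon>0$ there is a constant $\Lambda$ such that, for all integers $n\ge1$ and $0\le t\le\tau_0n$,
\[
M(n,t)\ge\frac{\widehat M(n,t)}{(1+\epsilon)(1+\Lambda t/n)} .
\]
\end{theorem}

\subsection{Encoding strategy}
We first treat the messages as a divisible mass and round afterwards. Since $q<p<1$ for $0<\tau<1$, and $\ln p/\ln q\to0$ as $\tau\to0$, we can fix $\theta\in(\tau_2,1)$ such that
\begin{equation}\label{eq:theta}
q^\theta\le p\qquad\text{for all }\tau\in(0,\tau_2].
\end{equation}
Let $N$ be a large integer, to be chosen later. A \emph{fractional strategy} for $n\ge N$ channel uses is a family of nonnegative real vectors $x^y$, indexed by the binary words of length $|y|\le n-N$, that obeys~\eqref{eq:move} with real numbers $0\le v_j\le x_j^y$ depending on $y$. Its \emph{cost} is the largest of the following numbers:
\begin{itemize}
\item $x^y_j$, for any $y$ and $j\ge\theta(n-|y|)$;
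\item $x_j^y$ for $j\ge1$, and $2^{-N}x_0^y$, for $|y|=n-N$.
\end{itemize}
Let $C(n,t)$ be the least cost of a fractional strategy that starts with a unit mass at budget $t$. Fractional strategies can be added and scaled. Therefore, if $L\le n-N$ moves lead from this unit mass to the vectors $x^y$, and if $t<\theta(n-L)$, then
\begin{equation}\label{eq:rec}
C(n,t)\le\max_{y\in\{0,1\}^L}\sum_jx_j^y\,C(n-L,j).
\end{equation}

We describe fractional moves in probabilistic terms. A \emph{random encoder} has no message. It chooses each input $X_i$ from private randomness and the past outputs, and it is connected to the memoryless Z-channel that turns $1$ into $0$ with probability $q$. Let $Y^i$ be the output and $E_i$ the number of errors after $i$ uses. For $y\in\{0,1\}^i$ let $\mu(y):=\alpha^{w_H(y)}p^{\,i-w_H(y)}$, and for $0\le e\le t$ put
\begin{equation}\label{eq:dict}
x^y_{t-e}:=\frac{\Pr(Y^i=y,\,E_i=e)}{q^e(1-q)^{w_H(y)}}=p^iq^{-e}\,\frac{\Pr(Y^i=y,\,E_i=e)}{\mu(y)} .
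\end{equation}
These vectors obey~\eqref{eq:move}, with $v_{t-e}$ given by the same formula after adding the event $X_{i+1}=1$.

For an interior pair $(n,t)$, the first $L$ moves come from the Amplifying Algorithm, corrected by the Balancing Algorithm, and the strategy then continues recursively as in~\eqref{eq:rec}. The Rounding Algorithm turns the result into a deterministic code.
\medskip

\textbf{Amplifying Algorithm:} Let $\sigma=\ell^{0.4}$ and $\varphi(u)=1/(\pi\sigma\cosh(u/\sigma))$. The encoder keeps a private real number $G$, initially drawn from the density $\varphi$. In each of the $L$ steps it sends $X=1$ with probability
\[
p\,\varphi(G+\beta-2\kappa)/\varphi(G).
\]
This is at most $p\exp(2\kappa/\sigma)\le1$, as $t_0$ is large. Having seen the output $Y$, the encoder replaces $G$ by
\[
u=G+(X-Y)+\beta-2\kappa Y .
\]
If $Y=0$, a correction follows. Put
\[
\tilde\varphi(u):=p^{-1}\big(\varphi(u-\beta)-p\,\varphi(u-2\kappa)+\tau\varphi(u-2\kappa-1)\big).
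\]
The value $u$ is kept with probability $\min(1,\varphi(u)/\tilde\varphi(u))$. Otherwise it is \emph{resampled} from the density proportional to $(\varphi-\tilde\varphi)_+$.
\medskip

\textbf{Balancing Algorithm:} This algorithm takes a function $Z$ on $\{0,\dots,L\}$ and a number $\zeta>0$ with $|Z|\le\zeta\le\alpha/4$. With expectations taken under the Amplifying Algorithm, let
\[
f(y):=\E[Z(E_L)\mid Y^L=y]-\E Z(E_L),\qquad \eta:=4\zeta/\alpha,\qquad \tilde\mu(y):=\mu(y)\big(1+f(y)/\eta\big).
\]
With probability $1-\eta$ the encoder runs the Amplifying Algorithm for the whole subblock. With probability $\eta$ it produces the output law $\tilde\mu$, by sending $X_i=1$ with probability $\tilde\mu(1\mid Y^{i-1})/(1-q)$.
\medskip

\textbf{Rounding Algorithm:} We are given $M$ messages with budget $t$, and a fractional strategy of cost at most $\exp(-\epsilon)$ that starts with mass $M$ at budget $t$. By \emph{time $\nu$} we mean the moment at which $\nu$ channel uses remain. Only eligible messages are considered, and initially all of them are \emph{regular}. Let $\delta=\lceil2/(1-\theta)\rceil$, and fix an integer $N_1$ with $1-2^{-N_1}\ge\exp(-\epsilon)$.

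At a time $\nu>N$, after the output $y$, the regular messages with budget $j$ are assigned inputs as far as the following quotas allow: $\lfloor v_j\rfloor$ of them may send $1$, and $\lfloor x_j^y-v_j\rfloor$ may send $0$. Any message left over becomes \emph{exceptional}. At time $N$ the regular messages receive distinct words of length $N$ whose last $N_1$ symbols are not all zero, and they send these words.

The messages that become exceptional at the times $i^2<\nu\le(i+1)^2$ form \emph{batch} $i$. They send ones until time $i^2$, and then work in subblocks of length $\delta$. If the batch has at least $\delta$ members at the start of such a subblock, it is split into $\delta$ groups of almost equal sizes, and group $k$ sends $0$ in position $k$ and $1$ elsewhere. If it has fewer than $\delta$ members, they join a \emph{queue} common to all batches. One member of the queue, the \emph{leader}, sends zeros as long as it is eligible, and the others send ones. Whenever the queue is nonempty and has no leader, a leader is taken from the batch with the smallest index present in the queue.

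\subsection{Analysis of the proposed algorithms}
\begin{lemma}\label{lem:amp}
Under the Amplifying Algorithm, $Y^L$ has the law $\mu$. The number of errors satisfies $\E E_L=\ell$, $\operatorname{Var}E_L=O(\ell)$ and
\[
\E\min\{(E_L-\ell)^2,\ell^2\}\ge2\gamma(1+\tau)\ell-O(\ell^{0.9}).
\]
\end{lemma}
\begin{proof}
We claim that, given the past outputs, $G$ always has density $\varphi$. If this holds before a step, then $X=1$ with conditional probability $p$, so $Y=1$ with conditional probability $p(1-q)=\alpha$. Given $Y=1$, the value $u$ has density $\varphi$. Given $Y=0$, it has density $\tilde\varphi$: the first two terms of $\tilde\varphi$ come from $X=0$ and the third from $X=1$. The correction restores the density $\varphi$. This proves the claim, and also shows that $Y^L\sim\mu$ and $\E E_L=pqL=\ell$.

Let $b=w_H(Y^L)$. The variable $(1-q)E_L-qb=\sum_i(X_i-Y_i-qX_i)$ is a sum of martingale differences and has variance $(1-q)\ell$. The variable $qb$ has variance $q^2\alpha pL=\tau(1-q)\ell$. By the triangle inequality for standard deviations,
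\begin{equation}\label{eq:cs}
\operatorname{Var}E_L\le\frac{(1+\beta)^2}{1-q}\,\ell=2\gamma(1+\tau)\ell .
\end{equation}

We now show that~\eqref{eq:cs} is almost attained. Substituting $p=(1+\beta^2)/2$, $\tau=\beta^2$ and $\kappa=\beta/(1-\beta)$, one checks that
\[
1-p+\tau=p,\qquad \beta-2\kappa p+(2\kappa+1)\tau=0,\qquad \beta^2-(2\kappa)^2p+(2\kappa+1)^2\tau=0 .
\]
So the terms of order $0$, $1$ and $2$ cancel in the Taylor expansion of $\tilde\varphi-\varphi$, and
\[
\|\tilde\varphi-\varphi\|_1=O(\beta^3+\tau)\,\|\varphi'''\|_1=O(\tau\sigma^{-3}).
\]
Hence the probability that $G$ is ever resampled is $O(\ell\sigma^{-3})=O(\ell^{-0.2})$. Let $G_0$ and $G_L$ be the initial and final values of $G$. Without resampling we have $G_L=G_0+E_L+\beta L-2\kappa b$. As $2\kappa\alpha=\beta+\tau$, this reads
\[
E_L-\ell=T+G_L-G_0,\qquad T:=2\kappa(b-\alpha L).
\]
Since $b$ is binomial, $\E T^2=4\kappa^2\alpha pL=2\gamma(1+\tau)\ell$ and $\E T^4=O(\ell^2)$. Let $A$ be the event that there is no resampling and $|T|\le\ell$. Its complement has probability $O(\ell^{-0.2})$, so the Cauchy--Schwarz inequality gives $\E[T^2\mathbf 1_A]\ge\E T^2-O(\ell^{0.9})$. Finally,
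\[
|T|\mathbf 1_A\le\min\{|E_L-\ell|,\ell\}+|G_L-G_0|,
\]
and $G_L-G_0$ has $L^2$-norm $O(\sigma)=O(\ell^{0.4})$. Taking $L^2$-norms completes the proof.
\end{proof}

The next lemma converts a gain on average into a gain for every output word.

\begin{lemma}\label{lem:bal}
The Balancing Algorithm is well defined. For every $y\in\{0,1\}^L$, the law $P$ of $(Y^L,E_L)$ under this algorithm satisfies
\[
\sum_{e}\frac{P(y,e)}{\mu(y)}\exp(-Z(e))\le1-\E Z(E_L)+O(\zeta^2),
\]
where the expectation is taken under the Amplifying Algorithm.
\end{lemma}
\begin{proof}
The function $f$ has mean zero under $\mu$, and $|f|/\eta\le\alpha/2$. So $\tilde\mu$ is a probability distribution, and the $\tilde\mu$-probability of any prefix lies within the factors $1\pm\alpha/2$ of its $\mu$-probability. Therefore
\[
\tilde\mu(1\mid y^{i-1})\le\alpha\,\frac{1+\alpha/2}{1-\alpha/2}\le\frac{\alpha}{1-\alpha}=1-q,
\]
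as required. The sum in the lemma equals
\[
(1-\eta)\big(1-\E Z(E_L)-f(y)+O(\zeta^2)\big)+\big(\eta+f(y)\big)\big(1+O(\zeta)\big).
\]
Since $\eta$ and $f(y)$ are $O(\zeta)$, the claim follows.
\end{proof}

\begin{lemma}\label{lem:frac}
Let $N>t_0/\theta$. If $\Lambda$ is large enough in terms of $\tau_0$, $\epsilon$, $t_0$ and $N$, then $C(n,t)\le\exp(-V_-(n,t))$ for all integers $n\ge N$ and $0\le t\le\tau_2n$.
\end{lemma}
\begin{proof}
We use induction on $n$.

\emph{Base cases.} For $t=0$, halving the mass at every step gives $C(n,0)\le2^{-n}$, which suffices. For $t\ge1$, consider the random encoder whose inputs are independent and equal to $1$ with probability $p$. Its output law is $\mu$, so~\eqref{eq:dict} gives
\[
x_j^y\le p^{|y|}q^{\,j-t}=\exp(-F(n,t))\,q^{\,j}p^{-(n-|y|)} .
\]
By~\eqref{eq:theta} and $p\ge1/2$, we obtain $C(n,t)\le2^N\exp(-F(n,t))$. As $V-F=O(\ln n)$, a large $\Lambda$ settles all pairs with $\tau>\tau_1$, because there $\Pi\ge\ln(1+\Lambda\tau_1)+(\tau_1-\tau_0)^2n^{0.8}$. It also settles any prescribed finite set of pairs with $t\ge1$, in particular those with $n\le2N$.

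Next let $1\le t\le t_0$ and $n\to\infty$. Spread the mass evenly over the $(1-o(1))2^{n-N}$ words of length $n-N$ with at most $n/2+n^{2/3}$ zeros, and let each part send its word. An output that arises from such a word by $e\le t$ errors has at most $n/2+n^{2/3}+e$ zeros. Hence, for $|y|=n-N$,
\[
x^y_{t-e}\le(1+o(1))\,2^{N-n}(n/2)^e/e! .
\]
The first kind of term in the cost vanishes because $t<\theta N$. Thus $C(n,t)\le(1+o(1))2^{-n-t}n^t/t!=(1+o(1))\exp(-V(n,t))$. Since $\Pi\ge\epsilon$, only finitely many pairs remain, and they are covered by $\Lambda$.

\emph{Inductive step.} Let $(n,t)$ be interior with $n>2N$. Then $n'\ge N$ and $t\le\tau_2n'<\theta n'$. For $0\le e\le t$ put
\[
Z_0(e):=V_-(n',t-e)-V_-(n,t)+e\ln q-L\ln p .
\]
We first check that $Z_0$ is nondecreasing for $e\ge e^*:=\lceil2\ell\rceil$. Let $e\ge e^*$ and $j=t-e\ge1$, so that $\tau n'=t-\ell\ge j+\ell$. We have $V_0(n',j)-V_0(n',j-1)=\ln\frac{2j}{n'+j}$. The corresponding increment of $V-V_0$ is $O(j^{-1}\ln(1+j))$, and that of $\Pi$ is nonnegative. Since $d\ln q/d\ln\tau\ge1/2$,
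\[
Z_0(e+1)-Z_0(e)\ge\frac12\ln\Big(1+\frac\ell j\Big)-O\Big(\frac{\ln(1+j)}j\Big).
\]
For $j\le\sqrt\ell$ the first term is large and the second is bounded. For $j>\sqrt\ell$ we have $j\ln(1+\ell/j)\ge\sqrt\ell$, which is much larger than $\ln(1+t)$. In both cases the difference is positive.

Let $Z(e):=Z_0(\min(e,e^*))$, so that $Z(e)\le Z_0(e)$ for $e\le t$. Put $z=\ell-\min(E_L,e^*)$. By Lemma~\ref{lem:expand}, $|Z|=O(\xi)$ and
\[
Z(E_L)=\frac{z^2}{2(1+\tau)t}-\gamma\lambda+g_-z+D+O(\lambda t^{-0.1}).
\]
As $z^2\ge\min\{(E_L-\ell)^2,\ell^2\}$, Lemma~\ref{lem:amp} shows that the first two terms together have mean at least $-O(\lambda\ell^{-0.1})=-O(\lambda t^{-0.002})$. If $\tau>\tau_0$, then $E_L\le L\le2\ell$, and so $\E z=0$. If $\tau\le\tau_0$, then $g_-=O(t^{-1}\ln t)$ and $\E|z|=O(\sqrt\ell)$. In both cases $g_-\E z=O(\lambda t^{-0.002})$. By~\eqref{eq:small}, $\E Z(E_L)\ge D-o(D)$.

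Now run the Balancing Algorithm with this $Z$ and with $\zeta$ a constant multiple of $\xi$. Combining~\eqref{eq:rec}, \eqref{eq:dict}, the induction hypothesis, Lemma~\ref{lem:bal} and~\eqref{eq:small}, we get
\[
C(n,t)\exp(V_-(n,t))\le\max_y\sum_{e\le t}\frac{P(y,e)}{\mu(y)}\exp(-Z_0(e))\le1-D+o(D)\le1 . \qedhere
\]
\end{proof}

\begin{lemma}\label{lem:round}
If $N$ is large enough in terms of $\tau_0$ and $\epsilon$, then the Rounding Algorithm is successful. Consequently, $M(n,t)\ge\lfloor\exp(-\epsilon)/C(n,t)\rfloor$ for $n\ge N$.
\end{lemma}
\begin{proof}
By~\eqref{eq:move} and induction, the number of regular messages with budget $j$ after $y$ is at most $x_j^y$. As the cost is less than $1$, every regular message at a time $\nu\ge N$ has budget less than $\theta\nu$. At time $N$ all regular messages have budget $0$, and there are at most $\exp(-\epsilon)2^N$ of them, so there are enough words. Since $\lfloor x_j^y\rfloor\le\lfloor v_j\rfloor+\lfloor x_j^y-v_j\rfloor+1$, at most one message per budget becomes exceptional at each time. Thus batch $i$ has $O(i^3)$ members, and it is empty unless $i>\sqrt N-1$.

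Call $\nu-j$ the \emph{slack} of a message with budget $j$ at time $\nu$. The slack is unchanged when the message sends $1$ and $0$ is received. In any other step that the message survives, the slack drops by one. A member of batch $i$ starts with slack greater than $(1-\theta)i^2$. Until it becomes the leader, it can lose slack only as follows.
\begin{itemize}
\item It loses at most $2i+1$ before time $i^2$.
\item It loses $1$ in each subblock with an all-zero output. There are at most $i^2/\delta\le(1-\theta)i^2/2$ of these.
\item It loses at most $\delta$ in any other subblock. If such a subblock is completed, it eliminates a whole group, hence at least a fraction $1/(2\delta)$ of the batch. So there are $O(\ln i)$ of these.
\item In the queue it loses $1$ whenever a $1$ is received, and each such symbol eliminates the leader. All leaders appointed while it waits come from batches with index at most $i$. So this happens at most $\delta i+1$ times.
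\end{itemize}
Its slack therefore stays above $(1-\theta)i^2/2-O(i)$, which exceeds $N_1$ if $N$ is large. But an eligible message at time $N_1$ has slack at most $N_1$. Hence at that time the only exceptional message that can be eligible is the leader.

If the last $N_1$ outputs are all zero, then no regular message is eligible at the end. Otherwise the leader is eliminated, and a regular message is eligible only if the last $N$ outputs form its word. So at most one message remains. For the last assertion, multiply an optimal fractional strategy by $M=\lfloor\exp(-\epsilon)/C(n,t)\rfloor$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:lower}]
We may assume that $\tau_0\ge1/2$ and $\epsilon<1$. Choose $t_0$, then $N$, and then $\Lambda$, so that Lemmas~\ref{lem:frac} and~\ref{lem:round} apply. For $t\le\tau_0n$ we have $B=0$, and so for $n\ge N$
\[
M(n,t)\ge\big\lfloor\exp(-3\epsilon)\,\widehat M(n,t)/(1+\Lambda\tau)\big\rfloor .
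\]
Since $\underline R(\tau)\ge\underline R(\tau_0)>0$, the expression inside the floor tends to infinity with $n$, uniformly in $t$. For large $n$ the floor thus costs at most a further factor $\exp(-\epsilon)$. The finitely many remaining pairs with $t\ge1$ are covered by increasing $\Lambda$, and $M(n,0)=2^n=\widehat M(n,0)$. As $\epsilon$ is arbitrary, the theorem follows.
\end{proof}

\section{Upper Bound on $M(n,t)$}\label{s:upper}
We now show that the strategy of Section~\ref{s:lower} is optimal up to a constant factor.

\begin{theorem}\label{th:upper}
For any $\tau_0<1$ and $\epsilon>0$ there is a constant $\Lambda$ such that, for all integers $n\ge1$ and $0\le t\le\tau_0n$,
\[
M(n,t)\le(1+\epsilon)(1+\Lambda t/n)\,\widehat M(n,t).
\]
\end{theorem}

The induction starts from two simple estimates. The first of them already gives $R(\tau)\le\underline R(\tau)$. The second is the packing argument of~\cite{ds,sy}, written for general states.

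\begin{lemma}\label{lem:rough}
\textup{(a)} For $n\ge2$ and $0\le t\le n$ we have $\ln M(n,t)\le F(n,t)+O(n^{3/4}\ln n)$.

\textup{(b)} For fixed $J$ and $n\to\infty$, every $n$-winning state satisfies $\sum_{j\le J}x_j\exp(-V_0(n,j))\le1+o(1)$.
\end{lemma}
\begin{proof}
(a) In this proof let $L=\lceil n^{1/4}\rceil$. Put $\bar F(\nu,j)=F(\nu,j)$ for $j\le\nu$ and $\bar F(\nu,j)=0$ for $j\ge\nu$. For positive arguments, $\bar F$ is continuously differentiable, and its second derivatives are $O(1/j)$ off the diagonal. Let $d(\nu)=\max_j\big(\ln M(\nu,j)-\bar F(\nu,j)\big)$ for $\nu\le n$.

If $j\ge\nu$, then $M(\nu,j)=1$. If $j<\nu$ and $j\le2L^2$, then $\ln M(\nu,j)\le\nu\ln2\le\bar F(\nu,j)+O(L^2\ln n)$. Now let $2L^2<j<\nu$, take an optimal strategy, and let $p,q$ belong to the pair $(\nu,j)$. Fix a message. To each $y\in\{0,1\}^L$ after which it is eligible with $e$ errors, attach the number $q^e(1-q)^{w_H(y)}$. As $j\ge L$, these numbers are the output probabilities on the memoryless Z-channel, so they add up to $1$. Summing over the messages, we get
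\[
M(\nu,j)=\sum_{y}(1-q)^{w_H(y)}\sum_{e=0}^Lq^ex^y_{j-e}\le p^{-L}\sum_{e=0}^Lq^eM(\nu-L,j-e).
\]
Taylor's formula gives $\bar F(\nu-L,j-e)\le\bar F(\nu,j)+L\ln p-e\ln q+O(L^2/j)$. Hence
\[
d(\nu)\le\max\big\{O(L^2\ln n),\ d(\nu-L)+O(\ln n)\big\},
\]
where the second entry is needed only if $\nu>2L^2$. Therefore $d(n)=O((L^2+n/L)\ln n)$.

(b) Let $\rho=\lfloor n/2-n^{2/3}\rfloor$. By Hoeffding's inequality, at most $2^n\exp(-2n^{1/3})$ words have weight less than $\rho$, so at most this many messages are eligible after such a word. Any other message transmits at least $\rho$ ones under every permitted error pattern. If its budget is $j$, then corrupting any $j$ of the first $\rho$ transmitted ones produces $\binom\rho j$ different outputs. Hence $\sum_{j\le J}x_j\binom\rho j\le(1+o(1))2^n$. It remains to note that $2^{-n}\binom\rho j=(1+o(1))\exp(-V_0(n,j))$.
\end{proof}

The proof of (a) treats each budget separately and loses a factor in every subblock. To avoid this loss, we give a message with budget $j$ the weight $W(r,j-h)$, where $h\ge0$. For integer parameters, this counts the error patterns available to an adversary who keeps $h$ errors in reserve until $r$ more ones have been received. For $r\ge1$ and all real $k$,
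\[
W(r,k)\le W(r-1,k)+W(r,k-1).
\]
Indeed, for $k>0$ this is Pascal's identity, for $-1<k\le0$ we have $W(r,k)=(1+k/r)W(r-1,k)$, and for $k\le-1$ the left side vanishes. Applying this to~\eqref{eq:move} $L$ times, and using $W(\cdot,-1-h)=0$, we obtain for any strategy and any $r\ge L$
\begin{equation}\label{eq:conserve}
\sum_jx_jW(r,j-h)\le\sum_{y\in\{0,1\}^L}\sum_jx_j^y\,W(r-w_H(y),j-h).
\end{equation}

We parametrize the weights by a real center $t$ and a real width $a$. A triple $(n,t,a)$ is \emph{admissible} if
\[
t_0/2\le t\le\tau_2n,\qquad \tfrac12(1-\sqrt{\tau_2})\le a\le1-\tau-\tfrac12t^{-0.01}.
\]
For such a triple let
\begin{equation}\label{eq:psi}
r=\frac{a(n-t)}2,\qquad k=at,\qquad h=t-k,\qquad \psi_{n,t,a}(j):=\frac{W(r,j-h)}{W(r,k)} .
\end{equation}
Then $k/(r+k)=q$ and $\psi_{n,t,a}(t)=1$.

\begin{lemma}\label{lem:weights}
Let $(n,t,a)$ be admissible and $\psi=\psi_{n,t,a}$.
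\begin{enumerate}
\item[\textup{(a)}] The sequence $\psi(j)\exp(V_0(n,j))$ is nondecreasing on the integers $0\le j\le t$.
\item[\textup{(b)}] For $|u|\le2t^{0.9}$ we have $\ln\psi(t+u)+V_0(n,t+u)-V_0(n,t)\le-\frac1{10}u^2t^{-1.01}+O(|u|/t)$. In particular, the left side is at most $O(t^{-0.99})$.
\item[\textup{(c)}] For $|u|\le t^{0.9}$ we have $-O(1/t)\le\partial_a\ln\psi_{n,t,a}(t+u)\le O(t^{0.8})$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) If $j\le h$, then $\psi(j-1)=0$. For $h<j\le t$, the ratio of the terms with indices $j$ and $j-1$ is $\big(1+\frac r{j-h}\big)\frac{2j}{n+j}$. It is at least $1$ exactly when $(1-h/j)(n-j)\le2r$. Equality holds at $j=t$, and for $j\le t$ the left side has derivative $hn/j^2-1\ge(1-a)/\tau-1>0$.

(b) The derivative of $u\mapsto H(r,k+u)+F(n,t+u)$ at $u=0$ is $-\ln q+\ln q=0$. On the given range its second derivative is
\[
-\frac{1-q}{at}+\frac1{(1+\tau)t}+O(t^{-1.1})=-\frac{1-\tau-a}{a(1+\tau)t}+O(t^{-1.1})\le-\frac15t^{-1.01}.
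\]
By~\eqref{eq:stirling}, the terms $S(r,k+u)$ and $S(n,t+u)$ differ from their values at $u=0$ by $O(|u|/t)$.

(c) With $\rho=(n-t)/2$, the homogeneity of $H$ gives
\[
\ln\psi(t+u)=a\big(H(\rho,t+u/a)-H(\rho,t)\big)+\int_0^uS_k(a\rho,at+s)\,ds .
\]
The derivative of the first term in $a$ is $H(\rho,t+s)-H(\rho,t)-sH_k(\rho,t+s)$ with $s=u/a$. This is $\Theta(u^2/t)$, because $-H_{kk}=\Theta(1/t)$ on the range concerned. The derivative of the second term is $O(|u|/t)$ by~\eqref{eq:stirling}. Both bounds follow.
\end{proof}

The best width turns out to be close to $1-\beta$. Put
\[
a^*(n,t):=1-\beta-t^{-0.01},\qquad \psi^*_{n,t}:=\psi_{n,t,a^*(n,t)},\qquad I(t):=\{j\in\mathbb Z:\ |j-t|\le t^{0.9}\}.
\]
The triple $(n,t,a^*(n,t))$ is admissible for $t_0/2\le t\le\tau_2n$.

\begin{lemma}\label{lem:upper}
If $\Lambda$ is large enough in terms of $\tau_0$, $\epsilon$ and $t_0$, then the following holds for every $n\ge1$.
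\begin{enumerate}
\item[\textup{(i)}] For every integer $0\le t\le\tau_2n$ we have $M(n,t)\le\exp(V_+(n,t))$.
\item[\textup{(ii)}] For every real $t\in[t_0/2,\tau_2n]$ and every $n$-winning state $x$ we have $\sum_{j\in I(t)}x_j\psi^*_{n,t}(j)\le\exp(V_+(n,t))$.
\end{enumerate}
\end{lemma}
\begin{proof}
We prove both claims by induction on $n$. For $t\ge t_0/2$, claim (i) follows from (ii), since $\psi^*_{n,t}(t)=1$.

\emph{Base cases.} Let $t\le t_0$. For large $n$, both claims follow from Lemma~\ref{lem:rough}(b) with $J=2t_0$ and Lemma~\ref{lem:weights}(b), because $V_+\ge V_0+\epsilon$ and the term $O(t^{-0.99})$ is less than $\epsilon/2$. For bounded $n$ the left sides are bounded, so a large $\Lambda$ settles $t\ge1$. The case $t=0$ is trivial.

If $\tau>\tau_1$, then Lemmas~\ref{lem:rough}(a) and~\ref{lem:weights}(b) bound the sum in (ii) by $\exp(V_0(n,t)+O(n^{3/4}\ln n))$. This suffices for large $\Lambda$, since $\Pi\ge\ln(1+\Lambda\tau_1)+(\tau_1-\tau_0)^2n^{0.8}$.

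It remains to prove (ii) for an interior pair $(n,t)$. We use the notation~\eqref{eq:block} and~\eqref{eq:psi} with $a=a^*(n,t)$, and put
\[
\Delta:=1-\tau-a=\beta(1-\beta)+t^{-0.01}.
\]
Discard the messages whose budget is not in $I(t)$, fix a successful strategy for the others, and apply~\eqref{eq:conserve}. We estimate the right side in three steps.

\emph{Step 1: the new center.} Let $f(s)=(1-h/s)(n'-s)$. Then $f(t-\ell)=(a-\lambda)(n-t)=2r-2\alpha L$. Since $1-a=O(\Delta)$, for $|s-t|\le2\ell^2$ we have
\[
f'(s)=\frac{hn'}{s^2}-1=\frac\Delta\tau\big(1+O(\ell^2/t)\big).
\]
Also $\tau L/\Delta\le\ell^{3/2}$. Hence for each $b\in\{0,\dots,L\}$ the equation $f(t_b)=2(r-b)$ has a solution $t_b=t-\ell+z_b$ with
\begin{equation}\label{eq:zb}
|z_b|\le\ell^2,\qquad z_b=-\frac{2\tau}\Delta(b-\alpha L)+O(\ell^4/t).
\end{equation}
Put $k_b=t_b-h$ and $a_b=k_b/t_b$. By the choice of $t_b$, the parameters~\eqref{eq:psi} of the triple $(n',t_b,a_b)$ are $r-b$, $k_b$ and $h$. Thus
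\begin{equation}\label{eq:recenter}
W(r-b,j-h)=W(r-b,k_b)\,\psi_{n',t_b,a_b}(j).
\end{equation}
Both $a_b$ and $a^*(n',t_b)$ equal $a+O(\ell^2/t)$, so $(n',t_b,a')$ is admissible for every $a'$ between them.

\emph{Step 2: the induction hypothesis.} We claim that for every $y\in\{0,1\}^L$ of weight $b$,
\begin{equation}\label{eq:Kb}
\sum_jx_j^y\,\psi_{n',t_b,a_b}(j)\le K_b\exp(V_+(n',t_b)),\qquad K_b=\begin{cases}1+O(\ell^2/t^2)&\text{if }z_b\le\ell/2,\\ 2&\text{otherwise.}\end{cases}
\end{equation}
First let $j\in I(t_b)$. By Lemma~\ref{lem:weights}(c), the ratio $\psi_{n',t_b,a_b}(j)/\psi^*_{n',t_b}(j)$ is always at most $1+O(\ell^2t^{-0.2})$, and it is at most $1+O(\ell^2/t^2)$ if $a_b\le a^*(n',t_b)$. The last condition is equivalent to
\[
\sqrt{t_b^3/n'}+t_b^{0.99}\le h=\sqrt{t^3/n}+t^{0.99}.
\]
It holds when $z_b\le\ell/2$, because then $t_b\le(1-\lambda/2)t$ and $(1-\lambda/2)^3\le1-\lambda$. Claim (ii) for $(n',t_b)$ now bounds the contribution of $I(t_b)$ as required.

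Next let $j\notin I(t_b)$ and $x_j^y>0$. Budgets never increase, so $j\le t+t^{0.9}\le\min(\tau_2n',\,t_b+2t_b^{0.9})$. By claim (i) for $n'$, we have $x_j^y\le\exp(V_+(n',j))$. Parts (a) and (b) of Lemma~\ref{lem:weights} give
\[
\psi_{n',t_b,a_b}(j)\exp(V_0(n',j))\le\exp\big(V_0(n',t_b)-\tfrac1{10}t_b^{0.79}+O(1)\big).
\]
The function $(V_+-V_0)(n',\cdot)$ is nondecreasing, and its derivative on $[t_b,t+t^{0.9}]$ is $O(t^{-0.2})$. So its value at $j$ exceeds its value at $t_b$ by at most $O(t^{0.7})$. There are at most $2t$ indices $j$, and together they contribute $O(t^{-2})\exp(V_+(n',t_b))$. This proves~\eqref{eq:Kb}.

\emph{Step 3: summation over the outputs.} Write $(r-b,k_b)=(1-b/r)(r,k)+(0,u_b)$. Since $k/r=\tau/\alpha$, it follows from~\eqref{eq:zb} that
\[
u_b=z_b+\frac\tau\alpha(b-\alpha L)=\frac{az_b}{1-\tau}+O(\ell^4/t).
\]
The function $H$ is homogeneous of degree one. At $(r,k)$ it has $H_r=-\ln(1-q)$, $H_k=-\ln q$ and $H_{kk}=-(1-q)/(at)$. Using also $b/r=O(\lambda)$ and~\eqref{eq:stirling}, we find
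\[
\ln\frac{W(r-b,k_b)}{W(r,k)}=b\ln(1-q)-(t_b-t)\ln q-\frac{az_b^2}{2(1-\tau^2)t}+U_b+O(\ell^6/t^2),
\]
where $U_b:=-bS_r(r,k)+(z_b-\ell)S_k(r,k)=O(\ell^2/t)$. Together with Lemma~\ref{lem:expand} this gives
\[
\frac{W(r-b,k_b)}{W(r,k)}\exp\big(V_+(n',t_b)-V_+(n,t)\big)=\alpha^bp^{L-b}\exp(Q_b),
\]
where
\[
Q_b=\frac{\Delta z_b^2}{2(1-\tau^2)t}+U_b-\gamma\lambda+g_+z_b-D+O(\lambda t^{-0.1})=O(\xi).
\]
Let $b$ now be a binomial random variable with parameters $L$ and $\alpha$. By~\eqref{eq:conserve}, \eqref{eq:recenter} and~\eqref{eq:Kb},
\begin{equation}\label{eq:last}
\exp(-V_+(n,t))\sum_{j\in I(t)}x_j\psi^*_{n,t}(j)\le\E\big[K_b\exp(Q_b)\big].
\end{equation}
From~\eqref{eq:zb} we obtain
\[
\E z_b=O(\ell^4/t),\qquad \E z_b^2=\tau(1-\tau^2)\ell/\Delta^2+O(\ell^6/t).
\]
Further, $(\alpha L,\ell)=(\lambda/a)(r,k)$, and $rS_r+kS_k=-\frac12+O(1/t)$ by~\eqref{eq:stirling}. So $\E U_b=\lambda/(2a)+O(\ell^4/t^2)$, and
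\[
\E Q_b=\lambda\Big(\frac\tau{2\Delta}+\frac1{2a}-\gamma\Big)-D+O(\lambda t^{-0.1}).
\]
By the choice of $a$,
\[
\frac\tau{2\Delta}+\frac1{2a}\le\frac{\beta}{2(1-\beta)}+\frac1{2(1-\beta)}+O(t^{-0.01})=\gamma+O(t^{-0.01}).
\]
Hence~\eqref{eq:small} gives $\E\exp(Q_b)\le1+\E Q_b+O(\xi^2)\le1-D+o(D)$.

Finally, $z_b>\ell/2$ implies $\alpha L-b\ge\Delta L/5$ by~\eqref{eq:zb}. By Hoeffding's inequality, this has probability at most $\exp(-2\Delta^2L/25)\le\exp(-2(1-\beta)^2\ell/25)=O(t^{-2})$. So the factor $K_b$ changes the mean by $O(\ell^2/t^2)=o(D)$. The right side of~\eqref{eq:last} is therefore at most $1-D+o(D)\le1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:upper}]
We may assume that $\tau_0\ge1/2$ and $\epsilon<1$. For $t\le\tau_0n$, Lemma~\ref{lem:upper}(i) gives $M(n,t)\le\exp(2\epsilon)(1+\Lambda\tau)\widehat M(n,t)$, and $\epsilon$ is arbitrary.
\end{proof}

\begin{corollary}\label{cor:main}
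\begin{enumerate}
\item[\textup{(a)}] For every $\tau_0<1$, we have $M(n,t)=\Theta(\widehat M(n,t))$ uniformly for $0\le t\le\tau_0n$.
\item[\textup{(b)}] If $t=o(n)$, then $M(n,t)=(1+o(1))\widehat M(n,t)$.
\item[\textup{(c)}] The expansion~\eqref{eq:second} holds for every fixed $\tau\in(0,1)$, with a constant depending on $\tau$. In particular, $R(\tau)=\underline R(\tau)$ for $0\le\tau\le1$.
\end{enumerate}
\end{corollary}
\begin{proof}
Parts (a) and (b) are immediate from Theorems~\ref{th:lower} and~\ref{th:upper}. By~\eqref{eq:stirling}, $\ln\widehat M(n,t)=F(n,t)+\gamma\ln t+O(1)$ for $1\le t\le\tau_0n$. Replacing $t=\tau n$ by $\lceil\tau n\rceil$ changes the right side by a bounded amount, so (a) gives~\eqref{eq:second}. The values $R(0)=1$ and $R(1)=0$ are trivial.
\end{proof}

\begin{remark}
The last factor in~\eqref{eq:Mhat} tends to $1$ exactly when $t=o(n/\log^2n)$. So, for $t/n$ bounded away from $1$, this is the precise range in which $M(n,t)=(1+o(1))2^{n+t}/\binom{n+t}t$. The classical formula~\eqref{eq:fixed} remains valid for all $t=o(\sqrt n)$.
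\end{remark}

\section{Conclusion}\label{s:concl}
We have determined the size of optimal feedback codes for the Z-channel up to a constant factor whenever the fraction of errors is bounded away from $1$, and up to a factor $1+o(1)$ whenever it tends to $0$. Three questions remain. First, we do not know whether $M(n,\lceil\tau n\rceil)/\widehat M(n,\lceil\tau n\rceil)$ converges for fixed $\tau\in(0,1)$. Second, Theorems~\ref{th:lower} and~\ref{th:upper} do not cover the range $n-t=o(n)$. Formula~\eqref{eq:Mhat} cannot hold throughout this range, since $M(n,n-1)=2$. Third, we make no claim about the complexity of our strategy, and it would be of interest to reach the optimal code size with an encoder as simple as that of~\cite{dlmp}.

\end{document}
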